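\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gravitational modes and stability of scale-dependent
Schwarzschild--de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the test-field and gravitational modes of the
Schwarzschild--de Sitter black hole with running Newton coupling
$G=G_0/(1+\epsilon r)$. Earlier WKB calculations found stable test-field modes
at a few multipoles and parameter values. We prove mode stability for all
parameters that allow two horizons, for scalar, Dirac and electromagnetic fields
of any multipole, and for axial and coupled polar gravitational perturbations
with $l\ge2$. The eikonal frequency and damping rate are obtained in closed form
and shown to increase strictly with $\epsilon$. The black hole is nevertheless
unstable. Besides a growing spherical mode, it has a growing polar dipole mode in
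a region that contains all the parameter values of those calculations. For small
$M\epsilon$ the dipole threshold is
$\Lambda_0=\epsilon^2[3\ln(1/M\epsilon)+O(1)]$.
\end{abstract}
\maketitle

\section{Introduction}

General relativity describes the observed black holes very well, but it is not
expected to be complete at the quantum level. Scale-dependent (SD) gravity models
quantum corrections by letting Newton's coupling and the cosmological coupling
depend on a renormalization scale. Its counterpart of the Schwarzschild--de
Sitter solution \cite{KR} has one new parameter, $\epsilon$. The same metric
occurs in $f(R)$ gravity \cite{SZ}.

A perturbed black hole responds at characteristic complex frequencies, those of
its quasinormal (QN) modes. They fix the ringdown signal, and their imaginary
parts decide whether the perturbation decays or grows.

Panotopoulos and Rinc\'on \cite{PR} computed WKB frequencies of scalar, Dirac and
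electromagnetic fields on this background. They took $M=1$, $\Lambda_0=0.1$,
$\epsilon\le0.02$, five multipoles per field and overtone numbers $n\le2$. All
these modes were stable, and they oscillated and decayed faster as $\epsilon$
increased. Gravitational perturbations were left open. The later studies of this
geometry that we know concern geodesics, shadows and greybody bounds
\cite{PRL,OPR,Fathi}.

The gravitational problem can be mapped to Einstein gravity with a
self-interacting scalar. In that theory axial stability is known for any
potential \cite{ABS}. Coupled polar master equations have been derived
\cite{JRR,GB}, but these works do not establish the positivity of the polar
operator. Radial instabilities are known for other hairy de Sitter black holes
\cite{TMN,HTWY}. The radial sector need not predict the behaviour of the other
multipoles \cite{BS}.

Here we treat every multipole. The main new results are the stability of the
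coupled polar system for $l\ge2$ and the dipole instability with its threshold.
Both follow from one explicit identity, Eq.~\eqref{key}. We also extend the
stability found in \cite{PR} to all modes and parameters, and prove the trend in
$\epsilon$ in the eikonal limit.

Section II contains the wave equations and Section III the geometry. The results
are stated and proved in Section IV, and Section V concludes. The signature is
$(-,+,+,+)$, and $G_0$ and the speed of light equal one.

\section{Wave equations for test-field and gravitational perturbations}

Consider the metric
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2
\end{equation}
in the static region $r_H<r<r_c$ between two simple zeros of $f$. A prime denotes
$d/dx$, where $dx=dr/f$. We write
\begin{equation}
h=f/r^2,\qquad L=l(l+1),\qquad \mu=L-2,\qquad
e^{-i\omega t}=e^{\sigma t}.
\end{equation}
Throughout, $\omega\ne0$. Each sector reduces to
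\begin{equation}\label{schr}
-\Psi''+V\Psi=\omega^2\Psi,\qquad
\Psi\sim C_\pm e^{\pm i\omega x}\quad(x\to\pm\infty),
\end{equation}
where $V$ is a real function or a real symmetric matrix that decays exponentially
at both ends. For any real symmetric $S(x)$ that also decays exponentially,
integration by parts gives the $S$-deformation formula \cite{IK,KT}
\begin{equation}\label{Q}
Q[\Psi]\equiv\int\big(|\Psi'|^2+\Psi^\dagger V\Psi\big)dx
=\int\big(|\Psi'-S\Psi|^2+\Psi^\dagger\tilde V\Psi\big)dx,
\qquad \tilde V=V-S'-S^2 .
\end{equation}
We use two standard facts.

(a) \emph{If $Q\ge0$ on compactly supported functions, every mode has
${\rm Im}\,\omega<0$.} A mode with ${\rm Im}\,\omega>0$ would be square
integrable, and $\omega^2\|\Psi\|^2=Q\ge0$ is impossible for such $\omega$. For
real $\omega$, conservation of ${\rm Im}\,\Psi^\dagger\Psi'$ gives
$|C_+|^2=-|C_-|^2$, so $\Psi=0$.

(b) \emph{If $Q[\Psi]<0$ for a bounded $\Psi$ with $\Psi'\in L^2$, there is a
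mode with $\sigma>0$.} A slow cutoff keeps $Q$ negative. Since the essential
spectrum is $[0,\infty)$, there is a negative eigenvalue $-\sigma^2$.

\subsection{Spin zero, one-half and one (test fields)}

For massless fields the potentials are \cite{PR}
\begin{equation}\label{test}
V_0=Lh+r''/r,\qquad V_{1/2}=W^2\pm W',\qquad V_1=Lh,
\end{equation}
with $W=\varkappa\sqrt h$ and $\varkappa=\pm1,\pm2,\dots$ The respective choices
$S=r'/r$, $\pm W$, $0$ give $\tilde V=Lh$, $0$, $Lh$.

\subsection{Spin two: Einstein frame and axial perturbations}

The SD field equations are
\begin{equation}\label{SD}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}
=-G\,(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)G^{-1}.
\end{equation}
Both couplings depend on one scale, and $G$ is strictly monotonic on our
background. Thus $\Lambda$ is a function of $G$, which the background determines.
\emph{We perturb Eq.~\eqref{SD} with this function held fixed.} This includes the
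prescription of leaving $G(r)$ and $\Lambda(r)$ unperturbed, which is the gauge
$\delta G=0$.

Put $\tilde g=g/G$, $\varphi=-\sqrt{3/2}\,\ln G$ and $U(\varphi)=\Lambda G$. Then
Eq.~\eqref{SD} becomes
\begin{equation}
\tilde R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+U\tilde g_{\mu\nu},
\qquad \tilde\Box\varphi=U_\varphi .
\end{equation}
The second equation follows from the first by the Bianchi identity, because
$d\varphi\ne0$. The background is $\tilde g=A(-dt^2+dx^2)+\rho^2d\Omega^2$, with
$A=f/G$, $\rho^2=r^2/G$ and $A/\rho^2=h$. Define
\begin{equation}
a=\frac{\rho'}{\rho},\qquad c=-\frac{h'}{2h},\qquad
b=a-c=\frac{A'}{2A},\qquad p=\varphi'.
\end{equation}
The background equations, together with the derivative of $AU_\varphi=p'+2ap$,
give
\begin{equation}\label{bg}
a'=a^2-2ac-\tfrac12p^2,\qquad c'=h-2ac,\qquad
AU_{\varphi\varphi}=\frac{p''+2cp'}{p}-2a^2-p^2 .
\end{equation}

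Axial perturbations with $l\ge2$ obey Eq.~\eqref{schr} with $V=\mu h+a^2-a'$
\cite{ABS,GB}. The choice $S=-a$ gives $\tilde V=\mu h$. The axial dipole is
nondynamical and describes slow rotation.

\subsection{Spin two: polar perturbations}

For $l\ge2$ we use the Regge--Wheeler gauge, in which the traceless angular
equation gives $\delta\tilde g_{tt}=\delta\tilde g_{xx}$. Let $I,J$ be angular
indices and omit the factor $e^{\sigma t}Y_l^m$. We set
\begin{equation}
\delta\tilde g_{tt}=\delta\tilde g_{xx}=AH,\qquad
\delta\tilde g_{tx}=\sigma AP,\qquad
\delta\tilde g_{IJ}=K\tilde g_{IJ},\qquad \delta\varphi=\chi .
\end{equation}
With $\Delta=\partial_x^2+2a\partial_x-\sigma^2$, the $tI$, $xI$, $tx$ and $xx$
Einstein equations and the scalar equation are
\begin{align}
&P'+2bP=H+K,\label{e1}\\
&H'+2bH-K'-\sigma^2P=2p\chi,\label{e2}\\
&K'+cK-aH-\tfrac12LhP=-p\chi,\label{e3}\\
&\sigma^2(2aP-K)-aH'+(a+b)K'
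+\big(\tfrac12Lh-2ab-a^2+\tfrac12p^2\big)H-\tfrac12\mu hK
=p\chi'-(p'+2ap)\chi,\label{e4}\\
&(\Delta-Lh-AU_{\varphi\varphi})\chi+p(K'-H'+\sigma^2P)=(p'+2ap)H.\label{e5}
\end{align}
Introduce
\begin{equation}
u=K-aP,\quad w=\chi-\tfrac12pP,\quad D=L-\frac{2ac}{h},\quad
\beta=\frac{cp}{h},\quad Z=Lh+2p^2+AU_{\varphi\varphi}.
\end{equation}
We shall see that $D>0$ for $l\ge1$. Equations \eqref{bg} imply
\begin{equation}\label{Dp}
D'=\beta p-a(D-\mu),\qquad h\beta'=cp'+p(h-2bc).
\end{equation}
Eliminating $H$ between Eqs.~\eqref{e1} and \eqref{e3} gives
\begin{equation}\label{P}
\tfrac12hDP=u'+(a+c)u+pw .
\end{equation}
Next add $a$ times Eq.~\eqref{e2} to Eq.~\eqref{e4}, and subtract $b$ times
Eq.~\eqref{e3}:
\begin{equation}\label{comb}
-\sigma^2u+\tfrac12(hD+p^2)H-(bc+\tfrac12\mu h)K+\tfrac12LhbP
=p\chi'-p'\chi+bp\chi .
\end{equation}
By Eqs.~\eqref{e1} and \eqref{P}, this is
\begin{equation}\label{u}
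\Delta u-2\frac{D'}{D}u'+\Big[2a'-\mu h-2(a+c)\frac{D'}{D}\Big]u
+2D\Big(\frac pD\Big)'w=0 .
\end{equation}
Equations \eqref{e1}--\eqref{e3} also give
$P''-\sigma^2P=2(c-b)P'+(4bc-2b'+Lh)P-4cK$. Equations \eqref{e2} and \eqref{e5}
give $(\Delta-Z)\chi=(p'+2cp)H$. Combining these two relations,
\begin{equation}\label{w}
(\Delta-Z)w+p'u+h\beta'P=0 .
\end{equation}
Finally set $u=Dy$ and $w=X-\beta y$, and use Eqs.~\eqref{bg}, \eqref{Dp} and
\eqref{P}. The derivative couplings cancel, leaving
\begin{align}
\Delta y&=\mu\big[h-2(a/D)'\big]y-2(p/D)'X,\label{y}\\
\Delta X&=\big[Z-2(\beta p/D)'\big]X-\mu L\,(p/D)'y.\label{X}
\end{align}
Hence $\Psi=\rho\,(\sqrt{\mu L/2}\;y,\,X)^T$ obeys Eq.~\eqref{schr} with
\begin{equation}\label{V}
V={\rm diag}(\mu h,Z)+(a'+a^2){\bf 1}-\mathsf M',\qquad
\mathsf M=\frac{\mathsf N}{D},\qquad
\mathsf N=\begin{pmatrix}2\mu a&\sqrt{2\mu L}\,p\\
\sqrt{2\mu L}\,p&2\beta p\end{pmatrix}.
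\end{equation}
This is the four-dimensional uncharged case of the system of Jansen, Rostworowski
and Rutkowski, Eqs.~(3.12) and (3.14) of \cite{JRR}, written in a more compact
form.

Conversely, a solution $(y,X)$ defines $P$, $K$, $\chi$ and $H$, and these satisfy
Eqs.~\eqref{e1}, \eqref{e3} and \eqref{comb}. If Eq.~\eqref{e2} has residual $e$,
then Eqs.~\eqref{e4} and \eqref{e5} have residuals $-ae$ and $-pe/2$. The angular
and time components of the Bianchi identity express the remaining Einstein
residuals through $e$. The $x$ component then reduces to $hDe=0$. So all the
linearized equations hold.

\subsection{Low multipoles and regularity at the horizons}

For $l=1$ we impose $\delta\tilde g_{tI}=\delta\tilde g_{xI}=0$. The residual
gauge vectors are $\rho^2\Xi\,\partial_IY$ in the angular directions and
$-\rho^2Y\,d\Xi$ in the $t,x$ directions. They shift $y$ by $-\Xi$ and leave $X$
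unchanged. Solving an ordinary differential equation for $\Xi$, we can arrange
$\delta\tilde g_{tt}=\delta\tilde g_{xx}$, so the derivation above applies with
$\mu=0$. The invariant $X$ obeys Eq.~\eqref{X}, which now decouples. If $X=0$,
the choice $\Xi=y$ removes the perturbation.

For $l=0$, in the gauge $\delta\tilde g_{tx}=\delta\tilde g_{IJ}=0$, the known
radial equation \cite{TMN,BFZ} is
$\Delta\chi=[AU_{\varphi\varphi}+2p^2+(p^2/a)']\chi$. This is Eq.~\eqref{X} with
$L=0$. Thus both low multipoles are governed by $V_{22}$.

For $l\ge1$ and ${\rm Re}\,\sigma>0$, the boundary conditions in
Eq.~\eqref{schr} express smoothness across the future horizons. Indeed, a smooth
mode has $K,\chi,AP=O(e^{-{\rm Re}\,\sigma|x|})$. Since $a/A$, $p/A$, $\beta$ and
$1/D$ are bounded, $\Psi$ decays.

For the converse, call a function regular at $r_H$ if it is $e^{\sigma x}$ times
a smooth function of $r$. Decaying solutions of the master equations are regular,
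by the Frobenius method. For $l=1$, Eq.~\eqref{y} has such a solution $y$ because
$-\partial_x^2+\rho''/\rho\ge0$. Then $K$, $\chi$, $AP$ and $AH$ are regular. In
ingoing coordinates the remaining components are $-B/f$ and $2B/f^2$, where
$B=A(H-\sigma P)$. Equation \eqref{e1} gives $B=(\partial_x-\sigma)(AP)-AK$, which
is $f$ times a regular function. Equations \eqref{e1} and \eqref{e2} give
\begin{equation}
B'+\sigma B=A(K'-\sigma K+2p\chi).
\end{equation}
The right side is $f^2$ times a regular function. As $2\sigma+df/dr\ne0$ at
$r_H$, the same holds for $B$. The argument at $r_c$ is identical after
$x\to-x$.

\subsection{Deformation of the polar potential}

Let $\vartheta=(\ln|p/h|)'=p'/p+2c$, and choose
\begin{equation}
S=S_0-\tfrac12\mathsf M,\qquad S_0={\rm diag}(a,\vartheta).
\end{equation}
We claim that
\begin{equation}\label{key}
\tilde V=\frac{vv^T}{hD}+
\begin{pmatrix}0&0\\0&\mu h-2c(\vartheta-a)\end{pmatrix},
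\qquad v=\begin{pmatrix}\sqrt{\mu L}\,h\\ \sqrt2\,cp\end{pmatrix}.
\end{equation}
To prove this, note that $D'/D=\frac12{\rm tr}\,\mathsf M-a$ and
$\det\mathsf M=-2\mu p^2/D$. The Cayley--Hamilton theorem therefore gives
\begin{equation}
\mathsf M'+\tfrac12\mathsf M^2=(\mathsf N'+a\mathsf N+\mu p^2{\bf 1})/D .
\end{equation}
Equations \eqref{bg} give
$Z+a'+a^2-\vartheta'-\vartheta^2=\mu h+\frac12p^2-2c(\vartheta-a)$. Thus
\begin{equation}
\tilde V={\rm diag}\big(\mu h,\ \mu h+\tfrac12p^2-2c(\vartheta-a)\big)
+\frac{S_0\mathsf N+\mathsf NS_0-\mathsf N'-a\mathsf N-\mu p^2{\bf 1}}{2D}.
\end{equation}
Again by Eqs.~\eqref{bg}, the $11$, $12$ and $22$ entries of the last numerator
are
\begin{equation}
4\mu ac,\qquad 2\sqrt{2\mu L}\,cp,\qquad 4c^2p^2/h-Dp^2 .
\end{equation}
Since $hD+2ac=Lh$, Eq.~\eqref{key} follows.

No property of $U$ has been used. For any static spherical Einstein--scalar
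region between two nondegenerate horizons, with $p/h$ smooth and nonzero up to
the horizons, the conditions
\begin{equation}\label{crit}
D>0,\qquad 2c(\vartheta-a)\le\mu h
\end{equation}
exclude growing polar modes at the given $l\ge2$. Radial stability is not
required. For $l=0,1$ we need only the $22$ entry of Eq.~\eqref{key},
\begin{equation}\label{low}
\tilde V_{22}=\mu h-2c(S_{22}-a).
\end{equation}
For $l=0$ this is regular even where $D=0$, since $\mathsf M_{22}=-p^2/a$.

\section{Scale-dependent Schwarzschild--de Sitter geometry}

\subsection{Classical geometry}

The classical lapse function is $f_0=1-2M/r-\Lambda_0r^2/3$, with $M>0$. The
function $f_0/r^2$ has its maximum at the photon sphere $r=3M$. There are two
horizons when $0<\Lambda_0<1/(9M^2)$.

\subsection{Scale-dependent geometry}

For $\epsilon>0$ define
\begin{equation}
z=\epsilon r,\qquad s=6M\epsilon,\qquad \lambda=\Lambda_0/\epsilon^2 .
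\end{equation}
In formulas that contain no explicit $\epsilon$, we measure lengths in units of
$1/\epsilon$, so that $d/dx=hz^2d/dz$. The solution of \cite{KR,PR} has
$G=1/(1+z)$ and
\begin{equation}\label{h}
h=\frac{1+s/2}{z^2}-\frac{s}{3z^3}-\frac{1+s}{z}
+(1+s)\ln\Big(1+\frac1z\Big)+\frac32-\frac\lambda3 .
\end{equation}
The logarithm disappears on differentiation:
\begin{equation}
h_z=-\frac{2c}{z^2},\qquad c=\frac{z^2+2z-s}{2z^2(1+z)} .
\end{equation}
The other background functions are
\begin{gather}
\rho^2=z^2(1+z),\qquad a=h\alpha,\qquad \alpha=\frac{z(3z+2)}{2(1+z)},\qquad
p=\sqrt{\tfrac32}\,\frac{hz^2}{1+z},\\
D=\mu+\frac{N}{2z(1+z)^2},\qquad N=z^3+3sz+2s .
\end{gather}
In particular, $D>0$ for $l\ge1$.

The function $h$ rises from $-\infty$ to a single maximum at the photon sphere
$z_p=\sqrt{1+s}-1$, and then falls to $3/2-\lambda/3$. Hence there are two simple
horizons exactly when
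\begin{equation}\label{range}
\tfrac92\epsilon^2<\Lambda_0<\Lambda_N\equiv
\epsilon^2\Big[\frac1{z_p^2}-\frac1{z_p}-3z_p
+3(1+s)\ln\Big(1+\frac1{z_p}\Big)\Big].
\end{equation}
There is no inner horizon. We assume Eq.~\eqref{range} from now on.

In the static region,
\begin{equation}\label{int}
0<h<h+\frac\lambda3-\frac32
=\int_z^\infty\frac{\bar z^2+2\bar z-s}{\bar z^4(1+\bar z)}\,d\bar z .
\end{equation}
The numerator changes sign from negative to positive at $z_p$. Replacing
$1+\bar z$ by $1+z_p$ therefore increases the integrand, so
$z^{-1}+z^{-2}-s/(3z^3)>0$. Alternatively, we may drop $-s$ and use that
$(\bar z+2)/(1+\bar z)$ decreases. These two estimates give
\begin{equation}\label{bounds}
s<3z(1+z),\qquad h<\frac{z+2}{2z^2(1+z)} .
\end{equation}
The second estimate, applied at $z_c$, also gives
$r_c^2<3/(\Lambda_0-9\epsilon^2/2)$.

\section{QN spectra and stability of the SD Schwarzschild--de Sitter black hole}

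\noindent{\bf Theorem.} \emph{Let $M,\epsilon>0$, and let $\Lambda_0$ satisfy
Eq.~\eqref{range}.}

\emph{i) All nonzero QN frequencies of massless scalar, Dirac and electromagnetic
fields have ${\rm Im}\,\omega<0$. The same holds for axial and polar
gravitational perturbations with $l\ge2$.}

\emph{ii) The orbital frequency and the Lyapunov exponent of the photon sphere
both equal $\Omega=\sqrt{(\Lambda_N-\Lambda_0)/3}$. At fixed $M$ and $\Lambda_0$,
this increases strictly with $\epsilon$.}

\emph{iii) There is a radius $r_*(M,\epsilon)$, with
$3M<\epsilon^2r_*^3<24M/7$, such that a growing polar dipole mode exists if
$r_c\le r_*$ and does not exist if $r_H\ge r_*$.}

\emph{iv) There is an absolute constant $C$ such that, for all sufficiently small
$M\epsilon$, a growing polar dipole mode}
\begin{equation}
\text{\emph{exists if}}\quad
\frac{\Lambda_0}{\epsilon^2}\ge3\ln\frac1{M\epsilon}+C,\qquad
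\text{\emph{does not exist if}}\quad
\frac{\Lambda_0}{\epsilon^2}\le3\ln\frac1{M\epsilon}-C .
\end{equation}

\emph{v) A growing spherical mode always exists.}

\smallskip
Part v) is an instability of the kind found in \cite{TMN,HTWY}. We include it to
cover all multipoles.

\subsection{Test fields and gravitational modes with $l\ge2$}

For the test fields and the axial sector we have already found $\tilde V\ge0$. In
the polar sector,
\begin{equation}
\frac{2c(\vartheta-a)}{h}=\frac{(z^2+2z-s)(2-z)}{2z(1+z)^2}.
\end{equation}
For $z\le2$ this is at most $(4-z^2)/[2(1+z)^2]<2$. For $z>2$, Eq.~\eqref{bounds}
gives $s-z^2-2z<z(2z+1)$, so it is less than $(2z+1)(z-2)/[2(1+z)^2]<1$. Since
$\mu\ge4$, the conditions \eqref{crit} hold. Fact (a) proves i).

\subsection{Dependence on $\epsilon$}

At the photon sphere $c=0$. The squared orbital frequency is $h$, which equals
$(\Lambda_N-\Lambda_0)/3$ by Eq.~\eqref{h}. The squared Lyapunov exponent is
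$-h''/(2h)=c'$ \cite{Cardoso}, and $c'=h$ there by Eqs.~\eqref{bg}.

Since $h$ is stationary in $r$ at this point, $d\Omega^2/d\epsilon$ is the partial
derivative of $f/r^2$ with respect to $\epsilon$. Using $s=z_p^2+2z_p$ and
$\ln(1+1/z)>2/(2z+1)$, we find
\begin{equation}
\frac{d\Omega^2}{d\epsilon}
=\epsilon\Big[(3z_p^2+6z_p+2)\ln\Big(1+\frac1{z_p}\Big)-3z_p-\frac32\Big]
>\epsilon\,\frac{12z_p+5}{4z_p+2}>0 .
\end{equation}
This proves ii).

The standard eikonal relation \cite{Cardoso} now reads
${\rm Re}\,\omega\simeq l\,\Omega$ and ${\rm Im}\,\omega\simeq-(n+\frac12)\Omega$.
At leading order in $l$, oscillation and decay therefore speed up by the same
factor. For $M=1$ and $\Lambda_0=0.1$, the closed formula gives $\Omega=0.06086$
at $\epsilon=0$ and $0.06988$ at $\epsilon=0.02$. The values of
$2|{\rm Im}\,\omega|$ for the fundamental electromagnetic $l=10$ mode in
\cite{PR} are $0.06085$ and $0.06987$.

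\subsection{The polar dipole}

For $\mu=0$, Eq.~\eqref{Dp} gives $S_{22}=(\ln[p/(h\rho D)])'=(\ln\rho T)'$, where
$T=z/N$. Write $\Psi=\rho T\eta$ with $\eta$ real. Equations \eqref{Q} and
\eqref{low} give
\begin{equation}\label{Q1}
Q=\int_{z_H}^{z_c}m\,\big(hz^4\eta_z^2-2c\zeta\eta^2\big)dz,\qquad
m=\frac{z^2(1+z)}{N^2},\qquad
\zeta=\frac{z^2T_z}{T}=\frac{2z(s-z^3)}{N}.
\end{equation}
For any continuous, piecewise smooth $\gamma(z)$, the integrand equals
\begin{gather}
m\big[h(z^2\eta_z-\gamma\eta)^2+\mathcal W_\gamma\,\eta^2\big]
+\big(z^2mh\gamma\eta^2\big)_z,\label{gam}\\
\mathcal W_\gamma=-2c(\zeta-\gamma)
-h\big[z^2\gamma_z+(2\alpha+2\zeta+\gamma)\gamma\big].
\end{gather}
With $\tau=z^3/s$, the choice $\gamma=\zeta$ gives
\begin{equation}
\mathcal W_\zeta=-\frac{2sz^2h}{N}\,\mathcal G,\qquad
\mathcal G=(1-\tau)\mathcal B-3\tau,\qquad
\mathcal B=6+\frac z{1+z}-\frac{12(\tau+z)}{\tau+3z+2}.
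\end{equation}
At fixed $z$, the function $\mathcal B$ decreases with $\tau$ and is positive for
$\tau\le z+2$. Moreover,
\begin{equation}
\mathcal B|_{\tau=1/2}=3+\frac{3+2z}{(1+z)(5+6z)},\qquad
\mathcal B|_{\tau=4/7}=4-\frac{4+12z+7z^2}{(1+z)(6+7z)} .
\end{equation}
Hence $\mathcal G>0$ for $\tau\le1/2$, and $\mathcal G<0$ for
$4/7\le\tau\le z+2$. For $1/2\le\tau\le4/7$ we have $\partial_\tau\mathcal G<-3$
and $z\partial_z\mathcal G\le1/8$, so $\mathcal G$ decreases strictly with $z$ at
fixed $s$. It thus has exactly one zero $z_*=\epsilon r_*$ in that interval. This
defines $r_*$ and gives the bounds in iii).

If $z_c\le z_*$, take $\gamma=\zeta$ and $\eta=T$. Then
$Q=\int m\mathcal W_\zeta T^2dz<0$, and fact (b) gives a growing mode.

If $z_H\ge z_*$, take $\gamma=\max(\zeta,-z/2)$. The inequality $\zeta\ge-z/2$ is
equivalent to $\tau\le z+2$, and there $\mathcal W_\gamma=\mathcal W_\zeta\ge0$.
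Where $\zeta<-z/2$ we have $z^2>s$, so $c>0$. Using $\alpha\ge z$,
\begin{equation}
\mathcal W_\gamma\ge2c\Big(|\zeta|-\frac z2\Big)
+hz\Big(\frac{5z}4-|\zeta|\Big).
\end{equation}
This is nonnegative if $|\zeta|\le5z/4$. Otherwise $8(z^3-s)>5N$, which implies
$z^2>5s$. In that case Eq.~\eqref{bounds} gives
$2c>(4z/5+2)/[z(1+z)]>hz$, and so $\mathcal W_\gamma\ge3hz^2/4$. Therefore
$Q\ge0$, which completes the proof of iii).

\subsection{The dipole threshold for weak scale dependence}

Take $\gamma=-c/h$ and $\eta=\sqrt h\,\xi$. Since $z^2c_z=1-2\alpha c$, the
expression \eqref{gam} becomes
\begin{equation}\label{xi}
m\big(f^2\xi_z^2+\mathcal K\xi^2\big)-\big(z^2mch\xi^2\big)_z,\qquad
\mathcal K=h-c^2 .
\end{equation}
As $\mathcal K_z=-2cD/z^2$, the function $\mathcal K$ decreases for $z>z_p$, with
limit $3/2-\lambda/3$. Put
\begin{equation}
J=\ln(1/s),\qquad z_0=s^{1/3},\qquad z_1=s^{1/6},\qquad d\nu=6s\,m\,dz .
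\end{equation}
The error terms below refer to $s\to0$ and are uniform in $\lambda$ within the
stated ranges. By Eq.~\eqref{bounds}, $s/4<z_H<z_p<s/2$. On $[s/4,z_1]$,
\begin{equation}
d\nu=\big(1+O(z)\big)\frac{6sz^2\,dz}{(z^3+2s)^2},\qquad
\mathcal K+\frac\lambda3=\frac{2s}{3z^3}+\ln\frac1z
+O\Big(1+\frac{s^2}{z^4}\Big).
\end{equation}
The two explicit terms integrate to $2J/3+O(1)$ and $J/3+O(1)$, and the error
integrates to $O(1)$. So for any $z_-\in[s/4,z_p]$,
\begin{equation}\label{mass}
\int_{z_-}^{z_1}d\nu=1+O(s^{1/3}),\qquad
\int_{z_-}^{z_1}\Big(\mathcal K+\frac\lambda3\Big)d\nu=J+O(1).
\end{equation}
Over any subinterval the second integral is at most $J+O(1)$. If $\lambda\le16J$,
then $f=1-s/(3z)+o(1)$ on $[s/4,z_1]$. In that case $z_c>z_1$ and $f\ge1/4$ on
$[z_p,z_1]$.

\emph{Instability.} Let $\lambda\ge3J+C$. By iii) we may assume $z_c>z_*$, so
$z_c^3>s/2$. Take $\xi=1$, for which the boundary terms vanish. The range $z>z_1$
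contributes negatively, because $\mathcal K(z_1)=J/6-\lambda/3+O(1)<0$. Hence
\begin{equation}
6sQ\le J+O(1)-\frac\lambda3\int_{z_H}^{\min(z_c,z_1)}d\nu .
\end{equation}
The last integral is $1+O(s^{1/3})$ if $\lambda\le16J$, and it is at least
$1/5-o(1)$ for any $\lambda$. In either case $Q<0$ when $C$ is large enough.

\emph{Stability.} Let $\lambda\le3J-C$, and let $\eta$ have compact support.
Outside $[z_p,z_1]$ we have $c\zeta\le0$, so the integrand of Eq.~\eqref{Q1} is
nonnegative there. Using Eq.~\eqref{xi} on $[z_p,z_1]$ gives
\begin{equation}\label{lower}
6sQ\ge E+\int_{z_p}^{z_1}\mathcal K\xi^2d\nu-(6+o(1))s^{1/6}\xi(z_1)^2,
\qquad E=\int_{z_p}^{z_1}f^2\xi_z^2\,d\nu .
\end{equation}
Let $\xi_0=\xi(z_0)$. The Cauchy--Schwarz inequality gives
\begin{equation}
(\xi-\xi_0)^2\le E\,\Gamma(z),\qquad
\Gamma(z)=\Big|\int_{z_0}^z\frac{d\bar z}{6s\,mf^2}\Big| .
\end{equation}
Here $\Gamma=O(s/z)$ for $z\le z_0$, $\Gamma=O(z^5/s)$ for $z\ge z_0$, and
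$\Gamma(z_1)=(1+o(1))s^{-1/6}/30$. The boundary term in Eq.~\eqref{lower} is
therefore at most $(2/5+o(1))E+o(1)\xi_0^2$ in magnitude.

On $[z_p,z_1]$ we have $\mathcal K\ge-J$, $|\mathcal K|=O(s/z^3+J)$ and
$d\nu/dz=O(\min(z^2/s,s/z^4))$. These bounds give
\begin{equation}
\int_{z_p}^{z_1}|\mathcal K|\,\Gamma^{1/2}d\nu=O(1),\qquad
J\int_{z_p}^{z_1}\Gamma\,d\nu=o(1).
\end{equation}
Expand $\xi^2=\xi_0^2+2\xi_0(\xi-\xi_0)+(\xi-\xi_0)^2$ in Eq.~\eqref{lower}, and
use Eq.~\eqref{mass}:
\begin{equation}
6sQ\ge\Big(\frac35-o(1)\Big)E-O(1)\,|\xi_0|E^{1/2}
+\Big(J-\frac\lambda3-O(1)\Big)\xi_0^2 .
\end{equation}
This is nonnegative for large enough $C$. Since $J=\ln(1/M\epsilon)-\ln6$, part
iv) follows.

\subsection{The monopole}

For $l=0$ we have $S_{22}=(\ln(\rho p/a))'$ and $p/a=\sqrt6\,z/(3z+2)$. Equations
\eqref{low} and \eqref{bounds} give
\begin{equation}
\tilde V_{22}=-2h\Big[1+\frac{z^2+2z-s}{z(1+z)(3z+2)}\Big]
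<-2h\Big[1-\frac{2z+1}{(1+z)(3z+2)}\Big]<-h .
\end{equation}
The bounded function $\Psi=\rho p/a$ thus has $Q<0$. This proves v) and completes
the proof of the theorem.

\subsection{Discussion}

For the parameters of \cite{PR}, the bound following Eq.~\eqref{bounds} gives
$r_c<5.6$, so $\epsilon^2r_c^3<0.08<3M$. Every SD black hole considered there
therefore has growing dipole and monopole modes. Test fields cannot reveal them.

The growth rates do not tend to zero as $\epsilon\to0$ at fixed $M$ and
$0<\Lambda_0<1/(9M^2)$. For $l=0,1$ the potential converges, on compact subsets of
the static region, to
\begin{equation}
V_{22}=f_0\Big(\frac{L-2}{r^2}+\frac{6M}{r^3}-2\Lambda_0\Big).
\end{equation}
For this potential $Q[r]\le-2\int f_0\,dr<0$. A fixed compactly supported trial
function then bounds the largest growth rate away from zero. There is no conflict
with the stability of the classical solution, because these modes involve the
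running of $G$, a degree of freedom that general relativity lacks.

Part iii) is sharp near the Nariai limit $\Lambda_0\to\Lambda_N$, where both
horizons approach the photon sphere. We have
$\mathcal G(z_p)=4(3-z_p-z_p^2)/(z_p+2)$. Sufficiently near this limit, the dipole
is therefore unstable for $M\epsilon<(5+\sqrt{13})/12\approx0.717$ and stable
above that value.

For $M\epsilon\ge5$, Eq.~\eqref{bounds} gives $z_H>2.7$ and
$z_H^3/s\ge z_H^2/[3(1+z_H)]>4/7$. The dipole is then stable for every allowed
$\Lambda_0$.

\section{Conclusions}

We have analysed the modes of the SD Schwarzschild--de Sitter black hole without
the WKB approximation. Throughout the two-horizon range, i) test fields and all
gravitational multipoles with $l\ge2$ are mode stable, ii) the eikonal frequency
and damping rate are equal and increase with $\epsilon$, and iii) the spherical
sector is unstable. The polar dipole is unstable in a large part of this range,
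with threshold $\Lambda_0\simeq3\epsilon^2\ln(1/M\epsilon)$ for weak scale
dependence.

These are statements about linear modes of Eq.~\eqref{SD} with a fixed relation
between $\Lambda$ and $G$. We have not located the dipole threshold when
$r_H<r_*<r_c$ and $M\epsilon$ is not small. Monotonicity in $\epsilon$ is proved
for the eikonal coefficients, not for each frequency at finite $l$. The nonlinear
outcome of the two instabilities remains open.

\end{document}
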